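\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The order of spectral asymmetry\\ of the massless Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Downes, Levitin and Vassiliev found the quadratic term by which the zero eigenvalue of the massless Dirac operator on the Euclidean 3-torus moves when the metric is perturbed. We extend their formula to every eigenvalue of every flat spin torus of dimension $n\equiv3\pmod4$. The odd power sums of the perturbed eigenvalues start at order $(n+1)/2$, and we express their leading terms through a scalar magnetic Laplacian. This order is the largest possible: on any closed spin manifold of that dimension, with any metric, a generic perturbation produces asymmetry at every eigenvalue by order $(n+1)/2$. We also extend the formula for the zero eigenvalue to all closed manifolds with parallel spinors, and determine, up to a constant factor in the size of the perturbation, exactly which small eigenvalues can occur. For instance, the zero modes of a Calabi--Yau manifold of complex dimension $4j-1$ are lifted at order $2j$ and no earlier.
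\end{abstract}

\section{Introduction}

Throughout the paper $M$ is a connected closed spin manifold of dimension $n\ge3$ and $g_0$ is a smooth Riemannian metric on it. Given a small smooth real symmetric tensor $h$, we write $W(h)$ for the massless Dirac operator of the metric $g_0+h$. Its spectrum is symmetric about zero unless $n\equiv3\pmod4$. In the latter dimensions asymmetry is to be expected \cite{aps}, although flat tori and round spheres do not display it.

Downes, Levitin and Vassiliev \cite{dlv} studied the Euclidean torus $\mathbb R^3/2\pi\mathbb Z^3$ with the standard spin structure. Their Theorem~2.1 states that along a smooth family of metrics $g_0+\epsilon h+O(\epsilon^2)$ the double eigenvalue zero moves to $c\,\epsilon^2+O(\epsilon^3)$, where
\begin{equation}\label{dlv}
c=\frac i{16}\,\varepsilon_{\alpha\beta\gamma}\sum_{m\in\mathbb Z^3\setminus\{0\}}
\left(\delta_{\rho\sigma}-\frac{m_\rho m_\sigma}{|m|^2}\right)
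m_\alpha\,\hat h_{\beta\rho}(m)\,\overline{\hat h_{\gamma\sigma}(m)}\,.
\end{equation}
Here the hat denotes Fourier coefficients, $\varepsilon$ is the Levi-Civita symbol, and repeated Greek indices are summed.

Second order formulae of this kind were later obtained by Barakovic and Pasic \cite{bp} for the eigenvalues $\pm1$ of the axisymmetric problem on the same torus, and by Fang, Levitin and Vassiliev \cite{flv} for the eigenvalues $\pm3/2$ of the round 3-sphere. On general manifolds the first variation of eigenvalues is due to Bourguignon and Gauduchon \cite{bg}. Zero eigenvalues which are not forced by the index theorem disappear under generic perturbations \cite{maier,adh1}, even under perturbations supported in a given open set \cite{adh2}. These genericity theorems do not give the order at which this happens at a prescribed metric.

We address two questions. The first is at what order, and with what coefficient, asymmetry appears at an arbitrary eigenvalue in an arbitrary dimension. The second is what becomes of the zero eigenvalue when the 3-torus is replaced by any manifold with parallel spinors. For both, the quadratic behaviour in \eqref{dlv} turns out to be the first member of a hierarchy of orders $2,4,6,\dots$.

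\section{Main results}

All geometric operations refer to $g_0$, and tensor components are taken in a positively oriented orthonormal coframe $e^\alpha$. Forms act on complex spinors by Clifford multiplication, with $e^\alpha\cdot e^\beta+e^\beta\cdot e^\alpha=-2\delta_{\alpha\beta}$, and $W(0)=e^\alpha\cdot\nabla_\alpha$. When $n\equiv3\pmod4$ we let the volume form act as $-1$, which for $n=3$ is the convention of \cite{dlv}, and we put
\[
q:=(n+1)/2 .
\]
We abbreviate $\|h\|:=\|h\|_{C^1}$.

Let $\mu\ge0$ be such that $\mu^2$ is an eigenvalue of $W(0)^2$. For small $\|h\|$ and $p=1,2,\dots$ put
\[
S_{\mu,p}(h):=\sum\lambda^{2p-1},
\]
where $\lambda$ runs, with multiplicity, over the eigenvalues of $W(h)$ issuing from $\mu$ or $-\mu$. This cluster of eigenvalues is symmetric about zero if and only if $S_{\mu,p}(h)=0$ for all $p$.

We begin with a flat torus $M=\mathbb R^n/L$. Let $L^*$ be the lattice of those $m$ for which $e^{im\cdot x}$ is $L$-periodic, and let $\hat f(m)$ be the mean value of $e^{-im\cdot x}f$. A spin structure is given by a coset $\Lambda=\kappa+L^*$ with $2\kappa\in L^*$, and spinors are Fourier series with frequencies in $\Lambda$. Thus $\mu=|k|$ for some $k\in\Lambda$. For a smooth real covector field $A$ on $M$ consider the magnetic Laplacian
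\[
\Delta_A:=-(\partial_\rho+iA_\rho)(\partial_\rho+iA_\rho)
\]
on \emph{scalar} functions with frequencies in $\Lambda$. Let $E_{\mu,p}(A)$ be the sum of the $p$th powers of its eigenvalues issuing from $\mu^2$. Write the term of degree $q$ in the Taylor series of $E_{\mu,p}$ at $A=0$ as $\mathcal E_{\mu,p}(A,\dots,A)$, with $\mathcal E_{\mu,p}$ symmetric and $q$-linear. Finally, let $h_\alpha$ be the covector field with components $h_{\alpha1},\dots,h_{\alpha n}$.

\begin{theorem}\label{torus}
On any flat torus of dimension $n\equiv3\pmod4$, with any spin structure, we have for all $\mu$ and $p$
\begin{equation}\label{torus1}
S_{\mu,p}(h)=c_{\mu,p}(h)+O(\|h\|^{q+1})\quad\text{as}\quad\|h\|\to0,
\end{equation}
where $c_{\mu,p}$ is the $C^1$-continuous homogeneous polynomial of degree $q$ given by
\begin{equation}\label{torus2}
c_{\mu,p}(h)=\frac{(-1)^{q/2+1}(2p-1)}{2^{q+1}\,p}\;
\varepsilon_{\alpha_1\dots\alpha_n}\,
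\mathcal E_{\mu,p}\bigl(h_{\alpha_1},\partial_{\alpha_2}h_{\alpha_3},\dots,\partial_{\alpha_{n-1}}h_{\alpha_n}\bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{three}
For $n=3$, along a smooth family of metrics $g_0+\epsilon h+O(\epsilon^2)$ the eigenvalues issuing from $\pm\mu$ add up to $c_{\mu,1}(h)\,\epsilon^2+O(\epsilon^3)$, where
\begin{equation}\label{three1}
c_{\mu,1}(h)=\frac i8\,\varepsilon_{\alpha\beta\gamma}
\sum_{\substack{k\in\Lambda\\|k|=\mu}}\,\sum_{m\in L^*}
\left(\delta_{\rho\sigma}-\frac{(2k+m)_\rho(2k+m)_\sigma}{|k+m|^2-\mu^2}\right)
m_\alpha\,\hat h_{\beta\rho}(m)\,\overline{\hat h_{\gamma\sigma}(m)}
\end{equation}
and the fraction is omitted when its denominator vanishes.
\end{corollary}

For $\mu=0$ this is twice \eqref{dlv}, as it should be for a double eigenvalue. The next theorem shows that $c_{\mu,1}$ is never the zero polynomial, and that no metric on any manifold resists asymmetry to higher order than a flat torus does.

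\begin{theorem}\label{generic}
Let $n\equiv3\pmod4$, let $M$ and $g_0$ be arbitrary, and let $\mathcal O\subset M$ be open and nonempty. In the Fr\'echet space of smooth symmetric tensors vanishing outside $\mathcal O$ there is a residual set of $h$ such that, for every $\mu$, the coefficient of $\epsilon^q$ in $S_{\mu,1}(\epsilon h)$ is nonzero. In particular, for each $\mu$ there is $C>0$ with $|S_{\mu,1}(\epsilon h)|\ge C^{-1}\epsilon^{q}$ for all sufficiently small $\epsilon$.
\end{theorem}

Now let $n\ge3$ be arbitrary and suppose that $g_0$ admits a nonzero parallel spinor. Then $g_0$ is Ricci-flat, and by the Lichnerowicz formula $K:=\ker W(0)$ is the space of parallel spinors. We call the eigenvalues of $W(h)$ issuing from zero its \emph{small eigenvalues}. Let $\mathcal P^r$ be the space of parallel real $r$-forms; such forms act on $K$. Let $\Pi$ be the $L^2$-orthogonal projection onto parallel forms, let $G$ be the Green operator of the Hodge Laplacian, and put $\dv h:=(\nabla_\beta h_{\alpha\beta})e^\alpha$ and $J:=\lfloor(n+1)/4\rfloor$.

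\begin{theorem}\label{parallel}
Suppose that $g_0$ admits a nonzero parallel spinor.
\begin{itemize}
\item[(a)] The small eigenvalues of $W(h)$ differ by $O(\|h\|^3)$ from the eigenvalues on $K$ of the parallel 3-form
\begin{equation}\label{omega}
\omega(h):=\frac1{16}\,\Pi\Bigl(\dv h\wedge dG\dv h
-h_{\alpha\rho}(\nabla_\beta h_{\gamma\rho})\,e^\alpha\wedge e^\beta\wedge e^\gamma\Bigr).
\end{equation}
\item[(b)] There are real-analytic maps $h\mapsto\Omega_j(h)\in\mathcal P^{4j-1}$, $j=1,\dots,J$, defined for small $\|h\|$, with
\[
\Omega_j(h)=O(\|h\|^{2j}),
\]
such that the small eigenvalues of $W(h)$ are exactly the eigenvalues of $\Omega_1(h)+\dots+\Omega_J(h)$ on $K$.
\item[(c)] Conversely, let $\mathcal O\subset M$ be open and nonempty. There are $C,\epsilon_0>0$ and a finite-dimensional space $\mathcal H$ of smooth symmetric tensors supported in $\mathcal O$ with the following property. Whenever $0<\epsilon<\epsilon_0$ and
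\[
\omega_j\in\mathcal P^{4j-1},\qquad|\omega_j|\le\epsilon^{2j},\qquad j=1,\dots,J,
\]
there is $h\in\mathcal H$ with $\|h\|\le C\epsilon$ such that the small eigenvalues of $W(h)$ are exactly the eigenvalues of $\omega_1+\dots+\omega_J$ on $K$.
\end{itemize}
Eigenvalues are counted with multiplicity throughout.
\end{theorem}

Some comments on the statements and on the origin of the methods are in order.
\begin{itemize}
\item Theorem~\ref{torus} accounts for the nonlocal projection in \eqref{dlv}: it is the symbol of the quadratic term of the ground state energy of $\Delta_A$.
\item The constants in Theorems \ref{torus} and \ref{generic} depend on $\mu$. We claim no uniformity as $\mu\to\infty$.
\item The proof of Theorem~\ref{torus} counts Clifford degrees in the manner of Getzler \cite{getzler} and Bismut and Freed \cite{bf}, with the size of the perturbation in place of the heat time. Alvarez-Gaum\'e and Witten \cite{agw} used a related reduction of parity-odd gravitational amplitudes to those of a charged scalar field in their computation of anomalies.
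\item Writing spinors as forms acting on a parallel spinor is a standard device in special holonomy, compare \cite{wang2,dww}. Our lower bounds come from resonant oscillations of the metric. These are analogous to the oscillating controls which generate iterated Lie brackets \cite{kj}.
\end{itemize}

Sections \ref{prelim} and \ref{osc} develop the perturbation theory, and Sections \ref{proof1}--\ref{proof3} contain the proofs. Section~\ref{linear} shows that individual nonzero eigenvalues on the 3-torus can lose their symmetry already at first order. Section~\ref{holonomy} applies Theorem~\ref{parallel} to specific holonomy groups.

\section{Perturbation process I: reduction to a matrix}\label{prelim}

Put $B:=(I+h)^{-1/2}$. Following \cite{bg}, we use $B$ to identify the spinor bundles of $g_0$ and $g=g_0+h$. We also multiply spinors by $\det(I+h)^{1/4}$, so that the identification of the $L^2$ spaces is unitary. Then
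\begin{gather}
W(h)=e^\alpha\cdot\Bigl(B_{\alpha\beta}\nabla_\beta+\tfrac12(\nabla_\beta B_{\alpha\beta})\Bigr)+\Theta\,\cdot\ ,\label{W}\\
\Theta:=\tfrac14\,B_{\alpha\rho}\,(\nabla_\rho B_{\beta\sigma})\,(B^{-1}-I)_{\gamma\sigma}\;e^\alpha\wedge e^\beta\wedge e^\gamma.\notag
\end{gather}
To see this, recall that in a $g$-orthonormal frame $E_\alpha$ the Dirac operator of $g$ is
\[
e^\alpha\cdot\bigl(E_\alpha+\tfrac12\dv_gE_\alpha\bigr)
+\tfrac18\,g([E_\alpha,E_\beta],E_\gamma)\,(e^\alpha\wedge e^\beta\wedge e^\gamma)\,\cdot\ .
\]
The density factor changes $\dv_g$ to $\dv_{g_0}$. Now take $E_\alpha=Be_\alpha$ and evaluate at a point where $\nabla e_\alpha=0$. We have replaced $B^{-1}$ by $B^{-1}-I$ in $\Theta$, which is allowed because $\nabla_\rho B$ is symmetric.

Thus $W(h)=W(0)+V_1+V_2+\dots$ is a real-analytic function of $h\in C^1$ with values in the bounded operators $H^1\to L^2$. A subscript $k$ on an analytic function will denote its Taylor term of degree $k$. Each monomial in $V_k$ has real coefficients, contains exactly one derivative, and has Clifford degree 1 or 3. Moreover,
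\begin{equation}\label{V1}
V_1=-\tfrac12\,e^\alpha\cdot h_{\alpha\beta}\nabla_\beta-\tfrac14\dv h\,\cdot
\end{equation}
has Clifford degree 1, and the part of $V_2$ of Clifford degree 3 is
\begin{equation}\label{Theta2}
\Theta_2=-\tfrac1{16}\,h_{\alpha\rho}(\nabla_\beta h_{\gamma\rho})\,e^\alpha\wedge e^\beta\wedge e^\gamma.
\end{equation}

Unlike the eigenvalue in \cite{dlv}, ours may split. We therefore use the effective Hamiltonians of Bloch \cite{bloch} and des Cloizeaux \cite{dc}. Let $T$ be a self-adjoint operator with compact resolvent, $\lambda$ an eigenvalue, and $P$ the orthogonal projection onto its eigenspace $K$. Let $Q$ be equal to $(T-\lambda)^{-1}$ on $K^\perp$ and to zero on $K$. Let $V=V_1+V_2+\dots$ be symmetric and depend analytically, as a bounded operator on the domain of $T$, on a parameter in a real Banach space.

\begin{lemma}\label{reduction}
For small values of the parameter there are analytic families of operators $U:K\to\operatorname{dom}T$ and $\tilde H:K\to K$, with $U_0=I$ and $\tilde H_0=0$, such that
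\begin{equation}\label{bloch}
\tilde H=PVU,\qquad U=I-Q(VU-U\tilde H).
\end{equation}
The operator
\begin{equation}\label{H}
H:=Z^{1/2}\tilde HZ^{-1/2},\qquad Z:=U^*U,
\end{equation}
is Hermitian, and the eigenvalues of $T+V$ issuing from $\lambda$ are those of $\lambda+H$. On $K$ we have
\begin{equation}\label{H12}
H_1=PV_1,\qquad H_2=PV_2-PV_1QV_1.
\end{equation}
\end{lemma}

\begin{proof}
The Riesz projection $P'$ of $T+V$ for the eigenvalues near $\lambda$ is analytic and has the same rank as $P$, see \cite{kato}. Put $U:=P'(PP'|_K)^{-1}$. It maps $K$ isomorphically onto the range of $P'$, and $PU=I$. Define $\tilde H$ by $(T-\lambda+V)U=U\tilde H$. Applying $P$ and $Q$ to this identity gives \eqref{bloch}. The operator $Z\tilde H=U^*(T-\lambda+V)U$ is Hermitian, hence so is $H$. Finally, $U_1=-QV_1$ and $Z_1=0$, which gives \eqref{H12}.
\end{proof}

In particular, $S_{\mu,p}$ and $E_{\mu,p}$ are real-analytic near the origin of $C^1$.

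\section{Perturbation process II: oscillating metrics}\label{osc}

In this section $g_0$ is arbitrary. We show that $2j$ resonant waves in the metric act on spinors like a form whose top component has degree $4j-1$.

A \emph{configuration of order $j$} is a collection of covectors $m_a,\zeta_a$, $a=1,\dots,2j$, at a point of $M$ such that
\begin{itemize}
\item $\sum_am_a=0$, and up to a factor this is the only linear relation among the $m_a$;
\item the $\zeta_a$ are linearly independent, and $\langle\zeta_a,m_b\rangle=0$, $\langle\zeta_a,\zeta_b\rangle>0$ for all $a,b$.
\end{itemize}
Every $(4j-1)$-dimensional space of covectors is spanned by a configuration. Put $f_a:=m_a\wedge\zeta_a$. Then
\begin{equation}\label{tau}
\tau:=\zeta_a\wedge\bigwedge_{b\ne a}f_b
\end{equation}
is a nonzero element of the top exterior power of that space. It does not depend on $a$. Indeed, after multiplication by all $f_b$ with $b\ne a,a'$ we may replace $m_{a'}$ by $-m_a$, and this turns $\zeta_a\wedge f_{a'}$ into $\zeta_{a'}\wedge f_a$.

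A \emph{cycle of order $j$} consists of a coordinate ball $\mathcal U$, a real function $\chi\in C_0^\infty(\mathcal U)\setminus\{0\}$, and smooth real functions $\phi_a$ and 1-forms $\zeta_a$ on $\mathcal U$. We require that $\sum_a\phi_a=0$ and that the $m_a:=d\phi_a$ and $\zeta_a$ form a configuration at every point. Any configuration extends to a cycle on any sufficiently small ball about its base point: take the $\phi_a$ linear in the coordinates, extend the $\zeta_a$, and project them onto the orthogonal complement of the $d\phi_b$.

Given $t\in\mathbb R$ and a large $N$, the \emph{waves} of the cycle are the tensors
\[
w_{a,+}:=N^{-1/(2j)}\,z_a\,e^{iN\phi_a}\,\chi\,\zeta_a\otimes\zeta_a,
\qquad w_{a,-}:=\overline{w_{a,+}},
\]
where $z_1:=-it$ and $z_a:=1$ for $a>1$. Suppose that we have $d$ cycles, of orders $j_1,\dots,j_d$, on disjoint balls. For $t\in\mathbb R^d$ let $h_N(t)$ be the sum of all their waves, with the parameter $t_\ell$ used in the $\ell$th cycle. This is a smooth real symmetric tensor.

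\begin{lemma}\label{waves}
For each $j\le(n+1)/4$ there is a smooth rotation-equivariant function $F_j$ of configurations of order $j$, whose values are sums of real forms of odd degrees at most $4j-1$, with the following properties.
\begin{itemize}
\item[(i)] The component of $F_j$ of degree $4j-1$ is a positive multiple of $(-1)^j\tau$.
\item[(ii)] Let $\Xi_\ell$ be the form $\chi^{2j}F_j(m,\zeta)$ built from the $\ell$th cycle, and apply Lemma~\ref{reduction} to any eigenvalue of $W(0)$. Then for every $k\ge1$ the polynomial $t\mapsto\tilde H_k(h_N(t))$ converges as $N\to\infty$, and its limit has the form
\begin{equation}\label{limit}
\sum_{\ell:\ 2j_\ell=k}t_\ell\,P\,\Xi_\ell\cdot{}|_K+O(|t|^2).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii) by induction on $k$ and obtain $F_j$ along the way. The polynomials have degree at most $k$, so it suffices to consider a fixed $t$. We regard maps from $K$ to spinor fields as tuples of spinor fields. A family depending on $N$ will be called \emph{bounded} if it is bounded in $C^\infty$, and \emph{negligible} if it is $O(N^{-\infty})$ in $C^\infty$.

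\emph{Step 1: words and blocks.} Iterate \eqref{bloch} and expand each $V_s$ multilinearly in the waves. This writes $\tilde H_k(h_N(t))$ as the sum of all \emph{words}
\[
P\,Y_r(-Q)Y_{r-1}\cdots(-Q)Y_1\,I
\]
of total order $k$. A \emph{letter} $Y_i$ of order $s$ is either the polarization of $V_s$ evaluated on an ordered $s$-tuple of waves (first kind), or right multiplication by $-\tilde H_s$ with $s<k$ (second kind). The letter $Y_r$ is of the first kind. By the induction hypothesis, letters of the second kind converge, and their limits vanish at $t=0$.

Extend the functions $\phi_a$ of each cycle by zero to the other balls, and give $w_{a,\pm}$ the phase $\pm\phi_a$. Reading a word from the right, add up the phases of the waves encountered. On each ball the accumulated phase either vanishes identically or has no critical points. Cut the word after every letter at which it vanishes on all the balls. We call the resulting pieces \emph{blocks}; consecutive blocks are separated by a factor $-Q$. Every block, except perhaps the last, has total phase zero. A block which begins with a letter of the second kind consists of that letter alone.

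\emph{Step 2: the action of a block.} Let $u_N$ be bounded. If $Y$ is a letter of the first kind containing $s$ waves from one cycle of order $j$, then by \eqref{W}
\begin{equation}\label{letter}
Y(e^{iN\phi}u_N)=z\,N^{1-s/(2j)}e^{iN\phi'}\bigl(i\,\Gamma_Y\cdot u_N+N^{-1}v_N\bigr).
\end{equation}
Here $z$ is the product of the relevant numbers $z_a$ and $\overline{z_a}$, $\phi'$ is the new accumulated phase, and $v_N$ is bounded. The form $\Gamma_Y$ is real, has components of degrees 1 and 3, and is linear in the differentials of the phases. Both $\Gamma_Y$ and $v_N$ are supported in $\operatorname{supp}\chi$.

The operator $Q$ is a classical pseudodifferential operator with principal symbol $i\xi\cdot/|\xi|^2$. Suppose that $\phi$ has no critical points in a ball and that the $u_N$ are supported in a fixed compact subset of it. The standard expansion \cite{hormander} gives, up to a negligible term,
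\begin{equation}\label{Q}
-Q(e^{iN\phi}u_N)=N^{-1}e^{iN\phi}\Bigl(-i\,\frac{d\phi}{|d\phi|^2}\cdot u_N+N^{-1}v_N\Bigr),
\end{equation}
with $v_N$ bounded and supported in a fixed compact subset of the ball. Also, $P(e^{iN\phi}u_N)$ is negligible.

It follows that a block involving two different cycles is negligible, because the balls are disjoint. A word whose last block has nonzero total phase is negligible as well. Consider, then, a block of total phase zero with $r$ letters, containing $s\ge1$ waves of one cycle of order $j$. By \eqref{letter} and \eqref{Q} it maps a bounded family $u_N$ to
\[
iz\,N^{1-s/(2j)}\,\Gamma\cdot u_N+O(N^{-s/(2j)})\quad\text{in }C^\infty,
\]
where $z$ now refers to all $s$ waves. If a letter of the second kind is present, a power of $N$ is lost and $\Gamma=0$. Otherwise $\Gamma$ is the real Clifford product
\begin{equation}\label{Gamma}
\Gamma=\Gamma_{Y_r}\cdot\frac{\xi_{r-1}}{|\xi_{r-1}|^2}\cdot\Gamma_{Y_{r-1}}\cdots\frac{\xi_1}{|\xi_1|^2}\cdot\Gamma_{Y_1},
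\end{equation}
where $\xi_i$ is the differential of the phase accumulated after $i$ letters.

\emph{Step 3: cancellation.} Replacing every wave in one block by its conjugate gives another word, cut at the same places. This changes $z$ to $\bar z$. It also changes $\Gamma$ to $-\Gamma$, since each of the $2r-1$ factors in \eqref{Gamma} changes sign. We may therefore group the words so that every block containing waves is added to its conjugate. Such a pair acts as
\begin{equation}\label{pair}
u_N\mapsto-2(\Im z)\,N^{1-s/(2j)}\,\Gamma\cdot u_N+o(1).
\end{equation}
As the total phase is zero, the number of occurrences of $w_{a,+}$ minus that of $w_{a,-}$ is an integer $\nu$ independent of $a$. If $\nu=0$, then $z$ is real. If $\nu\ne0$, then $s\ge2j$. Hence \eqref{pair} tends to zero unless one block of the pair contains each $w_{a,+}$ exactly once and no other wave. For that block $z=-it$, and \eqref{pair} becomes $2t\,\Gamma\cdot u_N+o(1)$.

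Define $\chi^{2j}F_j$ as the sum of $2\Gamma$ over all blocks made of letters of the first kind which contain each $w_{a,+}$ exactly once and no other wave. Every arrangement of these waves into letters is a single block, since no proper nonempty subset of the $m_a$ has sum zero. By \eqref{W} and \eqref{Gamma}, $F_j$ is a smooth equivariant function of the configuration.

We have shown that every pair of conjugate blocks, and every block without waves, has a limit which vanishes at $t=0$. So the grouped words converge, and those with two or more blocks contribute $O(|t|^2)$. Words with one block give the sum in \eqref{limit}. This proves (ii).

\emph{Step 4: the top component.} If $Y$ contains a single wave, then $\Gamma_Y=0$, by \eqref{V1} and the condition $\langle\zeta_a,m_b\rangle=0$. So only blocks with $r\le j$ letters contribute to $F_j$. The product \eqref{Gamma} is odd and of degree at most $4r-1$. Degree $4j-1$ therefore requires $j$ letters with two waves each. By \eqref{Theta2}, the 3-form component of $\Gamma_Y$ for the letter containing $w_{a,+}$ and $w_{b,+}$ is
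\[
-\tfrac1{32}\,\chi^2\langle\zeta_a,\zeta_b\rangle\,(\zeta_a\wedge f_b+\zeta_b\wedge f_a).
\]
In the top component Clifford products are exterior products. Suppose that this is the $i$th letter, and let $f$ be the product of the 2-forms $f_c$ belonging to the earlier waves. Then $\xi_i\wedge\zeta_a\wedge f_b\wedge f=f_a\wedge f_b\wedge f$, and likewise with $a$ and $b$ interchanged. Use this for $i=1,\dots,j-1$, and use \eqref{tau} for the last letter. The top component of $\Gamma$ comes out as
\[
\Bigl(-\frac1{16}\Bigr)^j\chi^{2j}\,
\frac{\prod_{\text{letters}}\langle\zeta_a,\zeta_b\rangle}{|\xi_1|^2\cdots|\xi_{j-1}|^2}\;\tau .
\]
All these contributions have the same sign, which proves (i).
\end{proof}

\section{Proof of Theorem \ref{torus}}\label{proof1}

Since $S_{\mu,p}$ is analytic on $C^1$ and $S_{\mu,p}(0)=0$, it suffices to compute the Taylor coefficients of $S_{\mu,p}(\epsilon h)$ of orders $1,\dots,q$ for a fixed smooth $h$. Write $W=W(\epsilon h)$, and let a dot denote $d/d\epsilon$. Differentiation along analytic eigenvalue branches gives
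\begin{equation}\label{dS}
\frac d{d\epsilon}S_{\mu,p}(\epsilon h)=(2p-1)\Tr\frac1{2\pi i}\oint z^{p-1}\,\dot W\,(z-W^2)^{-1}dz,
\end{equation}
where the contour is a small circle about $\mu^2$. In the same way
\begin{equation}\label{dE}
\frac\partial{\partial s}E_{\mu,p}(\epsilon A+sA')\Big|_{s=0}
=-p\Tr\frac1{2\pi i}\oint z^{p-1}\,\{iA'_\rho,\,\partial_\rho+i\epsilon A_\rho\}\,(z-\Delta_{\epsilon A})^{-1}dz,
\end{equation}
where braces denote the anticommutator. The coefficient of $\epsilon^{q-1}$ in \eqref{dE} is $q\,\mathcal E_{\mu,p}(A',A,\dots,A)$.

Expand $W^2=\Delta_0+\epsilon X_1+\epsilon^2X_2+\dots$. The resolvent $R:=(z-\Delta_0)^{-1}$ is a scalar operator. The coefficient of $\epsilon^{k-1}$ in $\dot W(z-W^2)^{-1}$ is
\begin{equation}\label{terms}
\sum_{r\ge0}\ \sum_{\substack{k_0+\dots+k_r=k\\k_i\ge1}}k_0V_{k_0}\,R\,X_{k_1}R\cdots X_{k_r}R .
\end{equation}
Each summand is a finite sum of scalar operators multiplied by constant Clifford monomials. Its contour integral has finite rank, since the singular part of $R$ does.

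By Section~\ref{prelim}, $V_k$ is odd and has Clifford degree at most $2k-1$, while $X_k$ is even and has Clifford degree at most $2k$. Both bounds are strict for $k\ge3$: the degree of $V_k$ is at most 3, that of $X_3$ at most 4, and that of any $X_k$ at most 6. Consequently \eqref{terms} is odd and has degree at most $2k-1$. An odd Clifford monomial of degree less than $n=2q-1$ has zero trace, so $S_{\mu,p}(\epsilon h)=O(\epsilon^q)$.

Now let $k=q$. Only the component of degree $n$ contributes to the trace. We may thus keep just the component of degree $2k_0-1$ in $V_{k_0}$ and that of degree $2k_i$ in $X_{k_i}$, and multiply in the exterior algebra. Introduce the 1-forms $\eta_\rho:=h_{\alpha\rho}\,dx^\alpha$. By \eqref{V1} and \eqref{Theta2}, the relevant components of $W(0)$, $V_1$ and $V_2$ are
\[
d,\qquad-\tfrac14\{\eta_\rho,\partial_\rho\},\qquad-\tfrac1{16}\,\eta_\rho\wedge d\eta_\rho .
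\]
Those of $X_1$ and $X_2$ are the anticommutators of the last two with $d$, namely $-\frac14\{d\eta_\rho,\partial_\rho\}$ and $-\frac1{16}\,d\eta_\rho\wedge d\eta_\rho$. In other words, we may make the replacements
\begin{equation}\label{replace}
W^2\ \to\ -\Bigl(\partial_\rho+\frac\epsilon4\,d\eta_\rho\Bigr)\Bigl(\partial_\rho+\frac\epsilon4\,d\eta_\rho\Bigr),
\qquad
\dot W\ \to\ -\Bigl\{\frac14\,\eta_\rho,\ \partial_\rho+\frac\epsilon4\,d\eta_\rho\Bigr\}.
\end{equation}

These are the operators in \eqref{dE}, with $iA_\rho=d\eta_\rho/4$ and $iA'_\rho=\eta_\rho/4$. The equality of the coefficients of $\epsilon^{q-1}$ in \eqref{dE} is an identity which is polynomial in $A$ and linear in $A'$. By polarization it remains valid when the components of $A$ take values in the commutative algebra of complex even forms and those of $A'$ in the module of odd forms. The volume form has trace $-2^{q-1}$. Comparing \eqref{dS} with \eqref{dE}, we find that the coefficient $c$ of $\epsilon^q$ in $S_{\mu,p}(\epsilon h)$ satisfies
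\[
c\;dx^1\wedge\dots\wedge dx^n=-2^{q-1}\,\frac{2p-1}p\,(4i)^{-q}\,\mathcal E_{\mu,p}(\eta,d\eta,\dots,d\eta).
\]
Since $\eta=h_\alpha\,dx^\alpha$, $d\eta=\partial_\alpha h_\beta\,dx^\alpha\wedge dx^\beta$ and $q$ is even, this is \eqref{torus2}.\qed

\begin{proof}[Proof of Corollary \ref{three}]
The part of $\Delta_A$ linear in $A$ has the matrix element $(2k+m)\cdot\hat A(m)$ from frequency $k$ to frequency $k+m$, and the quadratic part is $|A|^2$. So \eqref{H12} gives
\[
\mathcal E_{\mu,1}(A',A)=\sum_{|k|=\mu}\sum_m
\left(\delta_{\rho\sigma}-\frac{(2k+m)_\rho(2k+m)_\sigma}{|k+m|^2-\mu^2}\right)\hat A_\rho(m)\,\overline{\hat A'_\sigma(m)},
\]
with the stated convention on the fraction. The right-hand side is symmetric in $A$ and $A'$ by the substitution $(k,m)\mapsto(-k,-m)$. Inserting $A'=h_\gamma$ and $A=\partial_\alpha h_\beta$ into \eqref{torus2} yields \eqref{three1}. By \eqref{torus1}, the $O(\epsilon^2)$ term in the metric contributes only $O(\epsilon^3)$.
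\end{proof}

\section{Proof of Theorem \ref{generic}}\label{proof2}

Fix $\mu$ and let $\{\psi_i\}$ be an orthonormal basis of $\ker(W(0)^2-\mu^2)$ consisting of eigenspinors. By unique continuation there is $x_0\in\mathcal O$ with $\sum_i|\psi_i(x_0)|^2>0$.

Put $j:=q/2$, so that $4j-1=n$. Take a configuration of order $j$ at $x_0$ and average $F_j$ over its images under $\mathrm{SO}(n)$. There are no invariant forms of degrees $1,\dots,n-1$. Hence, by Lemma~\ref{waves}(i), the average is a nonzero multiple of the volume form, which acts as a nonzero real scalar. So for some configuration the quantity $\sum_i\Re\langle F_j\cdot\psi_i,\psi_i\rangle$ is nonzero at $x_0$. Extend this configuration to a cycle on a ball in $\mathcal O$ on which the quantity keeps its sign. Then
\[
b:=\int_M\sum_i\Re\langle\Xi\cdot\psi_i,\psi_i\rangle\ne0 .
\]

The Taylor term of degree $q$ of $S_{\mu,1}$ is real, and it is the sum of the traces of the operators $\tilde H_q$ for the eigenvalues of modulus $\mu$. By Lemma~\ref{waves}(ii) its value at $h_N(t)$ tends to $bt+O(t^2)$. It is therefore nonzero for some $t$ and $N$. A continuous polynomial on a Fr\'echet space which does not vanish identically is nonzero on an open dense set. Intersecting these sets over the countably many $\mu$ gives the required residual set. The lower bound follows because the first nonzero Taylor coefficient of $S_{\mu,1}(\epsilon h)$ has order at most $q$.\qed

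\section{Proof of Theorem \ref{parallel}}\label{proof3}

We apply Lemma~\ref{reduction} with $T=W(0)$ and $\lambda=0$. Let $\mathcal F_r$ be the space of maps $K\ni\psi\mapsto\varphi\cdot\psi$, where $\varphi$ is a smooth real form with components of degrees $r,r-2,r-4,\dots$. Let $\mathcal A_r\subset\operatorname{End}K$ be the subspace obtained from parallel $\varphi$.

\begin{lemma}\label{filtration}
We have
\begin{gather*}
V_k\mathcal F_r\subset\mathcal F_{r+2k-1},\qquad Q\mathcal F_r\subset\mathcal F_{r+1},\qquad P\mathcal F_r\subset\mathcal A_r,\\
\mathcal F_r\mathcal A_s\subset\mathcal F_{r+s},\qquad\mathcal A_r\mathcal A_s\subset\mathcal A_{r+s},\qquad\mathcal F_r^*\mathcal F_s\subset\mathcal A_{r+s}.
\end{gather*}
\end{lemma}

\begin{proof}
For $\psi\in K$ we have $\nabla(\varphi\cdot\psi)=(\nabla\varphi)\cdot\psi$. This gives the first inclusion, and also $W(0)(\varphi\cdot\psi)=((d+d^*)\varphi)\cdot\psi$. If $\varphi_0$ is the harmonic part of $\varphi$, then $\varphi_0\cdot\psi\in K$ and $\varphi\cdot\psi=\varphi_0\cdot\psi+W(0)^2((G\varphi)\cdot\psi)$. Hence
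\begin{equation}\label{Qform}
Q(\varphi\cdot\psi)=((d+d^*)G\varphi)\cdot\psi,
\end{equation}
which gives the second inclusion. For $\psi,\psi'\in K$ the function $\langle\varphi\cdot\psi,\psi'\rangle$ is the pairing of $\varphi$ with a parallel complex form. Its integral is unchanged if $\varphi$ is replaced by $\Pi\varphi$, so
\begin{equation}\label{Pform}
P(\varphi\cdot\psi)=(\Pi\varphi)\cdot\psi .
\end{equation}
This gives the third inclusion. The next two are immediate. The pointwise adjoint of Clifford multiplication by a real $r$-form is $(-1)^{r(r+1)/2}$ times itself, and together with \eqref{Pform} this gives the last one.
\end{proof}

Let $\mathcal S_j\subset\operatorname{End}K$ be the image of $\mathcal P^3\oplus\mathcal P^7\oplus\dots\oplus\mathcal P^{4j-1}$. Thus $\mathcal S_0=0$ and $\mathcal S_j=\mathcal S_J$ for $j\ge J$. Write $\Re$ for the Hermitian part of an operator. Real forms of degree $3\bmod4$ are Hermitian and those of degree $1\bmod4$ are skew-Hermitian, so
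\begin{equation}\label{Re}
\Re\mathcal A_{2k-1}=\mathcal S_{\lfloor k/2\rfloor}.
\end{equation}

Equations \eqref{bloch} amount to the recursion
\[
\tilde H_k=\sum_{s=1}^kPV_sU_{k-s},\qquad
U_k=-Q\sum_{s=1}^k\bigl(V_sU_{k-s}-U_{k-s}\tilde H_s\bigr).
\]
By Lemma~\ref{filtration} and induction, $\tilde H_k\in\mathcal A_{2k-1}$ and $U_k\in\mathcal F_{2k}$. Hence $Z_k\in\mathcal A_{2k}$, and by the binomial series $(Z^{\pm1/2})_k\in\mathcal A_{2k}$. Now $H-\tilde H=[Z^{1/2},\tilde H]Z^{-1/2}$. In the Clifford commutator of an even form with another form the components of top degree cancel, so $H_k-\tilde H_k\in\mathcal A_{2k-3}$. Since $H_k$ is Hermitian, \eqref{Re} yields
\begin{equation}\label{key}
H_k\in\mathcal S_{\lfloor k/2\rfloor},\qquad H_{2j}-\Re\tilde H_{2j}\in\mathcal S_{j-1}.
\end{equation}

\begin{proof}[Proof of (a)]
By \eqref{key}, $H_1=0$. On $K$ the symmetric operator $V_1$ is multiplication by $-\frac14\dv h$. Therefore, by \eqref{Qform} and \eqref{Pform}, the operator $-PV_1QV_1|_K=-(V_1|_K)^*QV_1|_K$ is multiplication by
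\[
\tfrac1{16}\,\Pi\bigl(\dv h\cdot(d+d^*)G\dv h\bigr).
\]
The operator $PV_2|_K$ is multiplication by $\Pi\Theta_2$ plus a parallel 1-form. Taking Hermitian parts in \eqref{H12} removes the 1-forms and shows that $H_2$ is multiplication by \eqref{omega}. Since $H=H_2+O(\|h\|^3)$, part (a) follows from the min-max principle.
\end{proof}

\begin{proof}[Proof of (b)]
Choose subspaces $\mathcal R_j\subset\mathcal P^{4j-1}$ which Clifford multiplication maps isomorphically onto complements of $\mathcal S_{j-1}$ in $\mathcal S_j$. Then $\mathcal S_J\cong\mathcal R_1\oplus\dots\oplus\mathcal R_J$. Let $\pi_j:\mathcal S_J\to\mathcal R_j$ be the projections, and put $\Omega_j(h):=\pi_jH(h)$. The sum of these forms acts on $K$ as $H(h)$. Since $\pi_j$ vanishes on $\mathcal S_{j-1}$, formula \eqref{key} shows that $\Omega_j$ has no Taylor terms of degree less than $2j$.
\end{proof}

\begin{proof}[Proof of (c)]
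Let $d:=\dim\mathcal S_J$; we may assume that $d>0$. Fix $d$ disjoint nonempty open subsets of $\mathcal O$. To a cycle of order $j$ assign the vector
\[
v:=\pi_j\Re\bigl(P\,\Xi\cdot{}|_K\bigr)=\pi_j(\Pi\,\Xi^{\rm top})\in\mathcal R_j,
\]
where $\Xi^{\rm top}$ is the component of degree $4j-1$ and parallel forms are identified with their action on $K$.

We choose one cycle in each of our open sets so that, for every $j$, the vectors of the cycles of order $j$ form a basis of $\mathcal R_j$. This can be done successively. Suppose that the vectors in $\mathcal R_j$ chosen so far are annihilated by a nonzero linear functional $l$. The functional $\varphi\mapsto l(\pi_j\Pi\varphi)$ on $(4j-1)$-forms is the $L^2$ pairing with a nonzero parallel form $\varphi_0$. This form vanishes nowhere, and decomposable forms span all forms. Hence the next open set contains a cycle for which $\langle\tau,\varphi_0\rangle\ne0$ throughout its ball. By Lemma~\ref{waves}(i), $l(v)\ne0$ for this cycle.

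Use the resulting basis to identify $\mathbb R^d$ with $\mathcal R_1\oplus\dots\oplus\mathcal R_J$. By \eqref{key} and Lemma~\ref{waves}(ii), the polynomial maps
\[
\Phi_N(t):=\bigl(\pi_jH_{2j}(h_N(t))\bigr)_{j=1}^J
\]
converge as $N\to\infty$ to a map of the form $t+O(|t|^2)$. Fix first $r>0$ and then $N$ so that $|\Phi_N(t)-t|\le r/4$ for $|t|\le r$. Let $\mathcal H$ be the span of the tensors $h_N(t)$; it has dimension at most $d+1$.

With $N$ fixed, the proof of (b) gives
\[
\Psi_\delta(t):=\bigl(\delta^{-2j}\,\Omega_j(\delta\,h_N(t))\bigr)_{j=1}^J=\Phi_N(t)+O(\delta)
\]
uniformly in $|t|\le r$. For small $\delta>0$ we thus have $|\Psi_\delta(t)-t|\le r/2$ on this ball. If $|y|\le r/2$, the continuous map $t\mapsto t-\Psi_\delta(t)+y$ sends the ball into itself. By Brouwer's theorem the equation $\Psi_\delta(t)=y$ has a solution with $|t|\le r$.

Finally, let $X\in\mathcal S_J$ be the action of $\omega_1+\dots+\omega_J$, and take $\epsilon_0\le1$. Then $\pi_jX=\sum_{i\ge j}\pi_j\omega_i=O(\epsilon^{2j})$. Put $\delta:=C'\epsilon$, where the constant $C'$ is so large that $y:=(\delta^{-2j}\pi_jX)_{j=1}^J$ always satisfies $|y|\le r/2$. If $\epsilon_0$ is small enough, we can solve $\Psi_\delta(t)=y$. The tensor $h:=\delta\,h_N(t)$ lies in $\mathcal H$ and satisfies $\|h\|\le C\epsilon$ and $H(h)=X$.
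\end{proof}

\section{Example of asymmetry at first order}\label{linear}

Let $n=3$ and $\mu>0$ in Theorem~\ref{torus}. Write the eigenvalues of $W(\epsilon h)$ near $\mu$ as $\mu+\epsilon x_i+O(\epsilon^2)$, and those near $-\mu$ as $-\mu-\epsilon y_i+O(\epsilon^2)$. Expanding $\lambda^3-3\mu^2\lambda$ about $\pm\mu$, we get
\[
c_{\mu,2}(h)-3\mu^2c_{\mu,1}(h)=3\mu\Bigl(\sum x_i^2-\sum y_i^2\Bigr).
\]
On the other hand, Lemma~\ref{reduction} applied to $\Delta_A$ gives
\[
\mathcal E_{\mu,2}(A,A)=2\mu^2\mathcal E_{\mu,1}(A,A)+\sum_{|k|=|k+m|=\mu}|(2k+m)\cdot\hat A(m)|^2 .
\]
Formula \eqref{torus2} therefore implies
\begin{equation}\label{first}
\sum x_i^2-\sum y_i^2=\frac i{16\mu}\sum_{|k|=|k+m|=\mu}\det(m,u,\bar u),
\qquad u_\beta:=\hat h_{\beta\rho}(m)\,(2k+m)_\rho .
\end{equation}

Take the torus and spin structure of \cite{dlv}, $\mu=1$, and
\[
h=2\Re\bigl(e^{i(x^1+x^2)}\,\zeta\otimes\zeta\bigr),\qquad\zeta=(1,-1,i).
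\]
The sum in \eqref{first} has four nonzero terms, each equal to $16i$, so $\sum x_i^2-\sum y_i^2=-4$. The eigenvalues near $1$ and $-1$ thus fail to be mirror images already at order $\epsilon$. By contrast, the asymmetry at the zero eigenvalue of the torus \cite{dlv} and at the lowest eigenvalues of the sphere \cite{flv} is $O(\epsilon^2)$.

\section{Examples with parallel spinors}\label{holonomy}

The facts about parallel spinors and forms used below can be found in \cite{wang1,joyce}.

\emph{The 7-torus.} For the trivial spin structure $K$ is the complexification of a real 8-dimensional Clifford module. The 35 Clifford monomials of degree 3 form a basis of the traceless symmetric matrices, and 7-forms act as scalars. By Theorem~\ref{parallel}(b) the eight small eigenvalues satisfy
\[
\lambda_i=O(\|h\|^2),\qquad\lambda_1+\dots+\lambda_8=O(\|h\|^4).
\]
By part (c) there are no other constraints. Any eight real numbers with $|\lambda_i|\le\epsilon^2$ and $|\sum\lambda_i|\le\epsilon^4$, with $\epsilon$ small, are the small eigenvalues for some $h$ with $\|h\|\le C\epsilon$.

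\emph{Holonomy $G_2$.} Here $\dim K=1$, and $\mathcal P^3$ is spanned by the associative form, which acts on $K$ as $\pm7$. The single small eigenvalue of $W(\epsilon h)$ is $c(h)\,\epsilon^2+O(\epsilon^3)$, where $c(h)$ is the scalar by which \eqref{omega} acts. By part (c) the quadratic form $c$ takes both signs, even on tensors supported in an arbitrarily small ball.

\emph{Calabi--Yau manifolds.} Let $M$ be simply connected with holonomy $\mathrm{SU}(r)$, $r=4j-1$. Then $K$ is spanned by the parallel forms of types $(0,0)$ and $(0,r)$. The only parallel real forms of odd degree are the $\Re(z\Upsilon)$, where $\Upsilon$ is the holomorphic volume form and $z\in\mathbb C$. Such a form interchanges the two summands of $K$, and its eigenvalues are $\pm|z|$ for a suitable normalization of $\Upsilon$. Only $\Omega_j$ is present in Theorem~\ref{parallel}(b), so the two small eigenvalues of $W(\epsilon h)$ are
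\[
\pm|c(h)|\,\epsilon^{2j}+O(\epsilon^{2j+1}),
\]
where $c$ is a complex-valued homogeneous polynomial of degree $2j$. By part (c) this polynomial does not vanish identically. The zero modes are therefore lifted generically at order $2$ in complex dimension $3$, at order $4$ in complex dimension $7$, at order $6$ in complex dimension $11$, and so on, and never at a lower order.

\end{document}
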